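\documentclass[12pt]{amsart}
\usepackage{a4wide}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\newtheorem{Lem}{Lemma}
\newtheorem{Thm}[Lem]{Theorem}
\newtheorem{Cor}[Lem]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[Lem]{Definition}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}

\begin{document}

\title[Coherent trace monoids]{Trace monoids are coherent exactly when their graphs are chordal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Right coherency of a monoid $S$ means that finite presentability passes from right $S$-acts to their finitely generated subacts. Gould, Hartmann and Ru\v{s}kuc proved that free monoids are coherent. We show that a trace monoid is coherent if and only if its commutation graph is chordal. More generally, a graph product of infinite finitely generated commutative monoids is coherent if and only if every vertex lying on an induced cycle of length at least four carries a group. The main tool is a theorem on amalgamated free products, which also shows that a free product of arbitrary monoids is right coherent if and only if all its factors are.
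\end{abstract}

\maketitle

\section{Introduction and preliminaries}\label{sec:ip}

Let $S$ be a monoid. One calls $S$ \emph{right coherent} when the finitely generated subacts of finitely presented right $S$-acts are all finitely presented, and \emph{coherent} when the same is also true of left $S$-acts. Gould \cite{gould} characterised this property by means of right congruences and showed that groups and free commutative monoids are coherent. Gould, Hartmann and Ru\v{s}kuc \cite{GHR} proved that free monoids are coherent. Their theorem was extended, on the right, to free left ample monoids in \cite{GH}. Further positive results appear in \cite{DGHRZ}, and obstructions to coherency in \cite{BGR,GH,GJ}.

Free monoids and free commutative monoids are the two extreme cases of \emph{trace monoids}. Given a simple graph $\Gamma$ with vertex set $V$, the trace monoid of $\Gamma$ is generated by $V$, subject only to the requirement that adjacent vertices commute. More generally, the \emph{graph product} of monoids $M_v$ $(v\in V)$ is obtained from their free product by making $M_v$ commute elementwise with $M_w$ whenever $v$ and $w$ are adjacent. Trace monoids arise when every $M_v$ is the free monogenic monoid $\N$.

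Which of these monoids are coherent? For \emph{weak} coherency, which concerns only one-sided ideals, the answer is known. That property is preserved by free and direct products, by work of Dasar, Gould and Miller \cite{DGM}, and by all graph products, by work of Yang and Gould \cite{YG}. Coherency behaves differently, since the direct product of two free monoids of rank three is not coherent \cite[Section 6]{DGHRZ}. We answer the question for all trace monoids, and for a wider class of graph products. A \emph{hole} of a graph is an induced cycle of length at least four, and a graph without holes is \emph{chordal}. Graphs may be infinite.

\begin{Thm}\label{thm:main}
Let $S$ be the graph product, over a graph $\Gamma$, of infinite finitely generated commutative monoids $M_v$. The following are equivalent:

(i) $S$ is right coherent;

(ii) $S$ is left coherent;

(iii) $M_v$ is a group for every vertex $v$ that lies on a hole of $\Gamma$.
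\end{Thm}

\begin{Cor}\label{cor:trace}
The trace monoid of a graph $\Gamma$ is coherent if and only if $\Gamma$ is chordal.
\end{Cor}

The theorem of \cite{GHR} is the case where $\Gamma$ has no edges. Complete bipartite graphs show that a direct product of two free monoids is coherent precisely when one of them has rank at most one.

Our second theorem extends that of \cite{GHR} in another direction. A monoid is \emph{right noetherian} if all its right congruences are finitely generated. We say that a monoid $R$ is \emph{free over} a submonoid $U$, with \emph{basis} $T$, if $1\in T\subseteq R$ and each element of $R$ is uniquely of the form $ut$ with $u\in U$ and $t\in T$.

\begin{Thm}\label{thm:amalgam}
(i) Let $S_1$ and $S_2$ be right coherent monoids, each free over a common right noetherian submonoid $U$. Then the amalgamated free product $S_1*_US_2$ is right coherent.

(ii) The free product of any family of monoids is right coherent if and only if each member of the family is right coherent.
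\end{Thm}

These statements have well-known relatives. For coherence in the group-theoretic sense (finitely generated subgroups are finitely presented), the counterpart of Corollary~\ref{cor:trace} is due to Droms \cite{droms} and that of Theorem~\ref{thm:amalgam} to Karrass and Solitar \cite{KS}. For rings, the counterparts are due to Kochloukova and Mart\'{\i}nez-P\'erez \cite{KMP} and to \AA berg \cite{aberg}, respectively. We follow Droms's strategy of splitting along complete subgraphs. Theorem~\ref{thm:amalgam} is proved in Section~\ref{sec:amalgam} and Theorem~\ref{thm:main} in Section~\ref{sec:main}. Section~\ref{sec:comments} discusses the hypotheses, and explains how the `if' half of Corollary~\ref{cor:trace} can also be deduced from ring theory.

We now fix conventions. Acts are right acts and may be empty. The free $S$-act on a set $Q$ is $Q\times S$, and we write $qs$ for $(q,s)$. If $H$ is a set of pairs of elements of an $S$-act, then distinct elements $a,b$ are related by the congruence $\langle H\rangle$ generated by $H$ exactly when there is an \emph{$H$-sequence}
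\[
a=c_1s_1,\quad d_1s_1=c_2s_2,\quad\ldots,\quad d_ns_n=b,
\]
where $s_j\in S$ and one of $(c_j,d_j),(d_j,c_j)$ lies in $H$. We use the standard fact that a morphism from a finitely generated act onto a finitely presented act has finitely generated kernel. In particular, if $S$ is right coherent, $\rho$ is a finitely generated right congruence on $S$ and $a\in S$, then
\[
r(a\rho)=\{(u,v)\in S\times S: au\,\rho\,av\}
\]
is a finitely generated right congruence.

Three further results will be quoted. The first is R\'edei's theorem that finitely generated commutative monoids are noetherian \cite{redei}. The second is that retracts of right coherent monoids are right coherent \cite{GH}. The third is the normal form theorem for graph products (see \cite{FK,YG0}). Call a word $m_1\cdots m_n$, with letters $m_j\in M_{v_j}\setminus\{1\}$, \emph{reduced} if whenever $i<j$ and $v_i=v_j$ there is a $k$ with $i<k<j$ such that $v_k$ is not adjacent to $v_i$. Then every element of the graph product is represented by a reduced word, and this word is unique up to \emph{shuffles}, that is, interchanges of consecutive letters whose vertices are adjacent.

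For $J\subseteq V$ we write $M(J)$ for the graph product over the subgraph induced on $J$. It is a retract of $M(V)$: send $M_v$ to $1$ for all $v\notin J$.

\section{Proof of Theorem~\ref{thm:amalgam}}\label{sec:amalgam}

We begin with a known property of right noetherian monoids (cf.\ \cite{normak}), and include the short proof.

\begin{Lem}\label{lem:noeth}
A finitely generated act $X$ over a right noetherian monoid $U$ satisfies the ascending chain condition on congruences and on subacts. Hence all its congruences and subacts are finitely generated.
\end{Lem}

\begin{proof}
A subact with at least two elements is determined by its Rees congruence, so the chain condition on congruences implies that on subacts. In particular, it holds for right ideals of $U$.

Let $x_1,\ldots,x_n$ generate $X$. To a congruence $\sigma$ on $X$ attach the right congruences $\{(u,v):x_ju\,\sigma\,x_jv\}$ and the right ideals $\{u: x_iu\,\sigma\,x_jv\text{ for some }v\}$, for all $i,j$. Along an ascending chain of congruences these data are eventually constant. Suppose that $\sigma\subseteq\tau$ have the same data and that $x_iu\,\tau\,x_jv$. Then $x_iu\,\sigma\,x_jv'$ for some $v'$. Hence $x_jv'\,\tau\,x_jv$, so $x_jv'\,\sigma\,x_jv$, and $x_iu\,\sigma\,x_jv$. Thus $\sigma=\tau$.
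\end{proof}

Suppose that $R$ is free over $U$ with basis $T$, and let $Z$ be a $U$-act. Then $Z\times T$ is an $R$-act under
\[
(z,t)r=(zu,t'),\qquad\text{where } tr=ut',\ u\in U,\ t'\in T.
\]
This is the induced act $Z\otimes_UR$. The map $z\mapsto(z,1)$ is a $U$-morphism, and every $U$-morphism $f$ from $Z$ to an $R$-act extends uniquely to an $R$-morphism on $Z\times T$, namely $(z,t)\mapsto f(z)t$. Consequently a presentation of $Z$ over $U$ is also a presentation of $Z\times T$ over $R$.

Until part (i) is proved, $U$ is right noetherian, $S_i$ is free over $U$ with basis $T_i$ for $i=1,2$, and $S=S_1*_US_2$. An $S$-act is the same thing as a set with actions of $S_1$ and $S_2$ that agree on $U$. The next two lemmas do not require $S_1$ or $S_2$ to be right coherent.

\begin{Def}
An $S_1$-act $A_1$ and an $S_2$-act $A_2$ form a \emph{compatible pair} if $X=A_1\cap A_2$ is a $U$-subact of each and the two actions of $U$ on $X$ coincide. The pair has \emph{finite type} if each $A_i$ is finitely presented over $S_i$ and $X$ is finitely generated over $U$.
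\end{Def}

\begin{Def}
For a compatible pair as above, $W(A_1,A_2)$ is the disjoint union of $X$ and the set of all \emph{strings} $(a,t_1,\ldots,t_k)$, $k\geq0$, where for some $i\in\{1,2\}$
\[
a\in A_i\setminus X,\quad t_1\in T_{3-i}\setminus\{1\},\quad t_2\in T_i\setminus\{1\},\quad t_3\in T_{3-i}\setminus\{1\},\quad\ldots.
\]
Such a string has \emph{length} $k+1$, and its \emph{colour} is the index, $1$ or $2$, of the set from which its last entry is taken. Elements of $X$ have length $0$. We identify $(a)$ with $a$.
\end{Def}

We build an action on this set one layer at a time, in the manner of the iterated free extensions used for semigroup amalgams \cite{renshaw}.

\begin{Lem}\label{lem:normal}
The set $W=W(A_1,A_2)$ carries an action of $S$, extending the given actions on $A_1$ and $A_2$, such that:

(i) $(a,t_1,\ldots,t_k)=at_1\cdots t_k$ for every string;

(ii) if $w$ is a string of colour $i$ and $s\in S_i$, then $ws$ is no longer than $w$;

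(iii) if $E$ is an $S$-act, then any $S_i$-morphisms $f_i:A_i\to E$ $(i=1,2)$ that agree on $X$ extend to a unique $S$-morphism $W\to E$.

\noindent If the pair has finite type, then $W$ is finitely presented.
\end{Lem}

\begin{proof}
Let $W_n$ be the set of elements of length at most $n$. For $n\geq1$, let $W_n^i$ consist of $W_{n-1}$ and the strings of length $n$ and colour $i$. Thus
\[
W_1^i=A_i,\qquad W_n^1\cap W_n^2=W_{n-1},\qquad W_n^1\cup W_n^2=W_n.
\]
Suppose that $(W_n^1,W_n^2)$ has been made into a compatible pair, as is the case for $n=1$. Then $W_n$ is a $U$-act, so $W_n\times T_i$ is an $S_i$-act. Define $\mu_i:W_n\times T_i\to W_{n+1}^i$ by
\[
\mu_i(w,t)=\begin{cases}
wt&\text{if } w\in W_n^i,\\
w&\text{if } w\notin W_n^i\text{ and }t=1,\\
w\text{ with $t$ appended}&\text{if } w\notin W_n^i\text{ and }t\neq1.
\end{cases}
\]
On the subact $W_n^i\times T_i$ this is an $S_i$-morphism onto $W_n^i$, and it maps the complement of that subact bijectively onto $W_{n+1}^i\setminus W_n^i$. Its kernel is therefore a congruence, and there is a unique action of $S_i$ on $W_{n+1}^i$ making $\mu_i$ a morphism. This action extends that of $S_i$ on $W_n^i$. Since $\mu_i(w,1)=w$ for all $w\in W_n$, it also extends that of $U$ on $W_n$. Hence $(W_{n+1}^1,W_{n+1}^2)$ is a compatible pair. Taking unions over $n$, we obtain actions of $S_1$ and $S_2$ on $W$ that agree on $U$. Properties (i) and (ii) hold by construction.

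In (iii), property (i) shows that the only possible extension $f$ is given by
\[
f(a,t_1,\ldots,t_k)=f_i(a)t_1\cdots t_k\qquad(a\in A_i\setminus X).
\]
Suppose that $f$ is an $S_i$-morphism on $W_n^i$ for both values of $i$. Then it is a $U$-morphism on $W_n$, and $f(\mu_i(w,t))=f(w)t$ for all $(w,t)\in W_n\times T_i$. So $f\circ\mu_i$ is an $S_i$-morphism, and hence so is the restriction of $f$ to $W_{n+1}^i$. By induction $f$ is an $S$-morphism.

Finally, let the pair have finite type. Take finite presentations of $A_1$ and $A_2$ on disjoint sets of generators. For each of finitely many generators $x$ of the $U$-act $X$, add a relation equating an expression for $x$ in $A_1$ with one in $A_2$. By (iii), the result is a presentation of $W$ over $S$.
\end{proof}

Conversely, every finitely presented act arises in this way.

\begin{Lem}\label{lem:structure}
Let $A$ be a finitely presented $S$-act and $Y$ a finite subset of $A$. There are a compatible pair $(A_1,A_2)$ of finite type and an isomorphism $A\to W(A_1,A_2)$ carrying $Y$ into $A_1\cap A_2$.
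\end{Lem}

\begin{proof}
The monoid $S$ is generated by $S_1$ and $S_2$. By adding finitely many generators we may therefore obtain a finite presentation $\langle Q\mid H_1\cup H_2\rangle$ of $A$ in which each element of $Y$ is represented by a generator, and $H_i$ consists of relations $qs=q'$ with $q,q'\in Q$ and $s\in S_i$.

Let $\sigma$ be the kernel of the natural $U$-morphism $Q\times U\to A$. By Lemma~\ref{lem:noeth} it has a finite generating set $H_0$. Let $A_i$ be the $S_i$-act with presentation $\langle Q\mid H_0\cup H_i\rangle$. The map $Q\times U\to A$ factors through $A_i$, and the relations $H_0$ hold in $A_i$, so the kernel of $Q\times U\to A_i$ is exactly $\sigma$. Thus $X=(Q\times U)/\sigma$ embeds in both $A_1$ and $A_2$ as a $U$-subact. After renaming elements, we have a compatible pair of finite type with $A_1\cap A_2=X$. By Lemma~\ref{lem:normal}(iii), the $S$-act $W(A_1,A_2)$ has presentation $\langle Q\mid H_0\cup H_1\cup H_2\rangle$. This also presents $A$, because the relations $H_0$ hold in $A$.
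\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}(i)]
Let $B$ be a finitely generated subact of a finitely presented $S$-act $A$. By Lemma~\ref{lem:structure} we may assume that $A=W(A_1,A_2)$ for a pair of finite type, and that $B$ is generated by a subset of $X=A_1\cap A_2$. Put
\[
X'=B\cap X,\qquad B_i=X'S_i\subseteq A_i.
\]
By Lemma~\ref{lem:noeth}, $X'$ is a finitely generated $U$-act. Hence $B_i$ is a finitely generated subact of $A_i$, and so is finitely presented over the right coherent monoid $S_i$.

Since $X'\subseteq B_i\subseteq B$, we have $B_i\cap X=X'$. It follows that $B_1\cap B_2=X'$, so $(B_1,B_2)$ is a compatible pair of finite type. It also follows that $B_i\setminus X'\subseteq A_i\setminus X$, so every string for $(B_1,B_2)$ is a string for $(A_1,A_2)$. By Lemma~\ref{lem:normal}(i), the morphism $W(B_1,B_2)\to A$ induced by the inclusions $B_i\subseteq A_i$ sends each string, as well as each element of $X'$, to itself. It is therefore injective. Its image is $X'S=B$, and so $B$ is finitely presented by Lemma~\ref{lem:normal}.
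\end{proof}

Two more observations allow us to handle infinitely many factors. They will be used again in the next section.

\begin{Lem}\label{lem:free}
A graph product $M(V)$ of arbitrary monoids is free over $M(J)$ for every $J\subseteq V$.
\end{Lem}

\begin{proof}
Partially order the positions of a reduced word $m_1\cdots m_n$ by the reflexive and transitive closure $\preceq$ of the relation `$i<j$ and $v_i$ is not adjacent to $v_j$'. Call the letter in position $j$ \emph{leading} if $v_i\in J$ for all $i\preceq j$. Shuffles preserve the order on the letters, and hence the property of being leading. A leading letter can be shuffled past a non-leading letter immediately to its left. So each $m\in M(V)$ factorises as $u(m)t(m)$, where $u(m)\in M(J)$ is the product of the leading letters and $t(m)$ is the product of the others. By the normal form theorem both factors depend only on $m$.

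Let $T$ be the set of elements whose reduced words have no leading letter. Equivalently, no $\preceq$-minimal letter has its vertex in $J$. Then $1\in T$. Also $t(m)\in T$, since a minimal letter of $t(m)$ with vertex in $J$ would have been leading in $m$. Conversely, let $u\in M(J)$ and $t\in T$ be given by reduced words. Each letter of $t$ with vertex $v\in J$ is preceded in $t$ by a letter whose vertex is not adjacent to $v$. Hence the concatenation of the two words is reduced. Its leading letters are exactly those of $u$, so $ut$ determines $u$ and $t$.
\end{proof}

\begin{Lem}\label{lem:local}
If $M(J)$ is right coherent for every finite $J\subseteq V$, then $M(V)$ is right coherent.
\end{Lem}

\begin{proof}
Let $B$ be a finitely generated subact of a finitely presented $M(V)$-act $A$. Choose a finite presentation of $A$ and expressions for finitely many generators of $B$. All the monoid elements involved lie in $M(J)$ for some finite $J$. Let $Z$ be the $M(J)$-act with the same presentation, and $Z'$ its subact generated by the same expressions. Then $Z'$ is finitely presented. If $T$ is a basis of $M(V)$ over $M(J)$, then $A\cong Z\times T$, and $B$ corresponds to $Z'\times T$, which is finitely presented over $M(V)$.
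\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:amalgam}(ii)]
Every monoid is free over its trivial submonoid. Hence a free product of finitely many right coherent monoids is right coherent, by part (i) and induction. Lemma~\ref{lem:local}, for a graph without edges, extends this to arbitrary families. The converse holds because each factor is a retract of the free product.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:main}

Since the vertex monoids are commutative, reversal of words defines an anti-automorphism of their graph product. So (i) and (ii) are equivalent. To prove that (iii) implies (i), we first treat the pieces into which the graph product will be split. The argument borrows from commutative algebra the device of choosing a maximal annihilator.

\begin{Lem}\label{lem:GC}
If $G$ is any group and $C$ is a finitely generated commutative monoid, then $G\times C$ is right coherent.
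\end{Lem}

\begin{proof}
Put $S=G\times C$, and suppose first that $C$ is free commutative of finite rank. Let $A$ be a finitely presented $S$-act. Its subacts correspond to those of the finitely generated $C$-act $A/G$ of $G$-orbits. By Lemma~\ref{lem:noeth} they satisfy the ascending chain condition, and so are finitely generated. Assume for a contradiction that some subact is not finitely presented, and let $B$ be maximal with this property. Note that $B\neq A$.

For $a\in A\setminus B$ consider the possibly empty ideal $I(a)=\{c\in C:ac\in B\}$, and fix $a\in A\setminus B$ with $I(a)$ maximal. If $c\notin I(a)$, then $ac\notin B$ and $I(ac)\supseteq I(a)$, so $I(ac)=I(a)$. Therefore $C_0=C\setminus I(a)$ is a submonoid of $C$. It is closed under taking factors, so it is generated by some of the free generators of $C$. Let $z_1,\ldots,z_l$ $(l\geq0)$ be the other free generators, and $C_1$ the submonoid that they generate. Put
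\[
R=G\times C_0,\qquad D=aR,\qquad A'=B\cup aS.
\]
Then $S=R\times C_1$, and $as\notin B$ if and only if $s\in R$. In particular, $A'$ is the disjoint union of the sets $B$ and $D$. By the maximality of $B$, the act $A'$ is finitely presented.

We claim that $D$ is finitely presented over $R$. Let $Y$ be a finite generating set of $B$, and take a finite presentation of $A'$ on the generators $\{a\}\cup Y$. The elements of the free act that represent elements of $D$ are exactly the terms $ar$ with $r\in R$. As $R$ is closed under taking factors in $S$, a sequence connecting two such terms uses only multipliers from $R$ and relations of the form $ar=ar'$ with $r,r'\in R$. The finite set $\mathcal R$ of defining relations of this form therefore presents $D$ over $R$.

Let $S=R\times C_1$ act on $D\times C_1$ componentwise. The subact $D^+=D\times(C_1\setminus\{1\})$ is generated by the elements $e_j=(a,z_j)$, which satisfy
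\[
e_jr=e_jr'\quad\text{for each relation $ar=ar'$ in $\mathcal R$},\qquad\qquad e_iz_j=e_jz_i.
\]
These finitely many relations present $D^+$. Indeed, suppose that $e_irc=e_jr'c'$ with $r,r'\in R$ and $c,c'\in C_1$, so that $ar=ar'$ and $z_ic=z_jc'$. The first family of relations yields $e_ir=e_ir'$. If $i=j$ then $c=c'$. If $i\neq j$, then $c=z_jc''$ and $c'=z_ic''$ for some $c''$, and the second family yields $e_ic=e_jc'$. In both cases the given equality follows.

Now consider the $S$-act $E=(D\times C_1)\sqcup(Y\times S)$ and the surjective morphism
\[
\varphi:E\to A',\qquad (d,c)\mapsto dc,\quad (y,s)\mapsto ys.
\]
Since $E$ is finitely generated, $\ker\varphi$ is generated by a finite set $H$ of pairs of distinct elements. The subact $E'=\varphi^{-1}(B)=D^+\sqcup(Y\times S)$ is finitely presented, and $\varphi$ is injective on its complement $D\times\{1\}$. Thus $H\subseteq E'\times E'$, and every $H$-sequence lies in $E'$. Hence $B\cong E'/\langle H\rangle$ is finitely presented, a contradiction.

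In general, R\'edei's theorem gives $C=\widetilde C/\theta$, where $\widetilde C$ is free commutative of finite rank and $\theta$ is finitely generated. Then $S$ is finitely presented as an act over $\widetilde S=G\times\widetilde C$, and hence so is every finitely presented $S$-act. By the case already treated, each subact of such an act has a finite presentation over $\widetilde S$. The image of that presentation is a finite presentation over $S$.
\end{proof}

The choice of separating set in the next proof comes from the classical theory of chordal graphs \cite{dirac}.

\begin{Lem}\label{lem:sufficient}
Suppose that every $M_v$ is finitely generated and commutative, and that $M_v$ is a group whenever $v$ lies on a hole. Then $M(V)$ is right coherent.
\end{Lem}

\begin{proof}
The hypothesis passes to induced subgraphs. By Lemma~\ref{lem:local} we may assume that $V$ is finite, and we use induction on $|V|$. If every vertex whose monoid is not a group is adjacent to all other vertices, then $M(V)$ is the direct product of a group and a finitely generated commutative monoid, and Lemma~\ref{lem:GC} applies.

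Otherwise, choose a vertex $z$, not adjacent to all the others, such that $M_z$ is not a group. Delete $z$ and its neighbours from $\Gamma$, and let $J$ be the vertex set of a connected component of what remains. Let $L$ be the set of vertices outside $J$ that have a neighbour in $J$. Every vertex of $L$ is a neighbour of $z$. If two distinct vertices of $L$ were not adjacent, then a shortest path between them with interior in $J$ would form, together with $z$, a hole. This is excluded, so $L$ induces a complete (possibly empty) graph. Thus $M(L)$ is finitely generated and commutative, and hence noetherian.

The sets $J\cup L$ and $V\setminus J$ are proper subsets of $V$ with union $V$ and intersection $L$, and every edge lies within one of them. Comparing presentations gives
\[
M(V)=M(J\cup L)*_{M(L)}M(V\setminus J).
\]
The result follows from the inductive hypothesis, Lemma~\ref{lem:free} and Theorem~\ref{thm:amalgam}(i).
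\end{proof}

We turn to the implication from (i) to (iii). The example is modelled on the homomorphism from a right-angled Artin group to $\Z$ that sends every generator to $1$ (see \cite{BB,droms}). The following lemma supplies a substitute for that map. We regard $\Q\cup\{\infty\}$ as a monoid under addition, with $\infty$ absorbing.

\begin{Lem}\label{lem:height}
If $C$ is an infinite finitely generated commutative monoid, then there are $x\in C$ and a monoid morphism $\lambda:C\to\Q\cup\{\infty\}$ with $\lambda(x)=1$.
\end{Lem}

\begin{proof}
As $C$ is infinite, some generator $x$ has pairwise distinct powers. The elements that divide some power of $x$ form a submonoid $F$, whose complement is an ideal or is empty. If $x^nf=f$ with $f\in F$, then $x^{n+j}=x^j$ for some $j$, and so $n=0$. Hence $x$ has infinite order in the abelian group of fractions of $F$. Since $\Q$ is divisible, there is a morphism $F\to\Q$ sending $x$ to $1$. Extend it by sending $C\setminus F$ to $\infty$.
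\end{proof}

\begin{Lem}\label{lem:necessary}
Suppose that every $M_v$ is infinite, finitely generated and commutative, and that some hole contains a vertex $z$ for which $M_z$ is not a group. Then $M(V)$ is not right coherent.
\end{Lem}

\begin{proof}
Passing to a retract, we may assume that $\Gamma$ is the cycle $z,v_1,\ldots,v_m$, where $m\geq3$. Put
\[
S=M(V),\qquad P=M(\{v_1,\ldots,v_m\}),\qquad K=M(\{v_1,v_m\})=M_{v_1}*M_{v_m},
\]
and let $\pi:S\to K$ be the retraction that sends all other vertex monoids to $1$. By Lemma~\ref{lem:height} there are elements $x_i\in M_{v_i}$ and a morphism $\lambda:P\to\Q\cup\{\infty\}$ with $\lambda(x_i)=1$ for all $i$. Let $\sigma$ and $\rho$ be the right congruences on $P$ and on $S$, respectively, generated by
\[
\{(x_i,x_{i+1}):1\leq i<m\},
\]
and put $\kappa=\sigma\cap(K\times K)$.

We first show that the right congruence $\kappa$ on $K$ is not finitely generated. Since $x_i$ and $x_{i+1}$ commute, we have $x_i^{j+1}x_{i+1}^k\,\sigma\,x_i^jx_{i+1}^{k+1}$ for all $j,k\geq0$. Hence $x_i^n\,\sigma\,x_{i+1}^n$ for all $n$. Writing $x=x_1$ and $y=x_m$, we obtain
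\[
x^ny\ \sigma\ y^{n+1}\ \sigma\ x^{n+1}\qquad(n\geq0).
\]
The classes $x^n\kappa$ are distinct, because $\sigma\subseteq\ker\lambda$. So $K/\kappa$ has infinitely many elements $w$ with $wx=wy$.

If $\kappa$ were finitely generated, then Lemma~\ref{lem:structure}, with $U$ trivial, would give $K/\kappa\cong W(A_1,A_2)$ with $X=A_1\cap A_2$ finite. Here the bases are $T_1=M_{v_1}$ and $T_2=M_{v_m}$, and neither $x$ nor $y$ is the identity. If $w$ is a string of colour $1$, then by Lemma~\ref{lem:normal}(i) and (ii), $wy$ is longer than $w$ and $wx$ is not. For colour $2$ the roles of $x$ and $y$ are exchanged. So $wx=wy$ is possible only for $w\in X$, a contradiction.

Now fix a non-unit $a\in M_z$. We claim that
\begin{equation}\label{eq:kappa}
\kappa\subseteq r(a\rho)\qquad\text{and}\qquad (\pi(u),\pi(v))\in\kappa\ \text{ for all }(u,v)\in r(a\rho).
\end{equation}
As $a$ commutes with $K$, for $(u,v)\in\kappa$ we have $au=ua\,\rho\,va=av$. This is the first assertion. For the second, let $P$ act on $E=(P/\sigma)\times\{0,1\}$ by
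\[
(e,0)s=(es,0),\qquad (e,1)s=(e\pi(s),1).
\]
Let the units of $M_z$ act trivially on $E$, and let each non-unit send $(e,j)$ to $(e,1)$. This is an action of $M_z$, since the non-units of a commutative monoid form an ideal. It commutes with the actions of $M_{v_1}$ and $M_{v_m}$, since $\pi$ is the identity on $K$. Hence $E$ is an $S$-act, and $(e,1)s=(e\pi(s),1)$ for all $s\in S$. The element $e_0=(1\sigma,0)$ satisfies $e_0x_i=e_0x_{i+1}$ for $1\leq i<m$, so $s\,\rho\,s'$ implies $e_0s=e_0s'$. If $au\,\rho\,av$, we therefore have
\[
(\pi(u)\sigma,1)=e_0au=e_0av=(\pi(v)\sigma,1),
\]
which proves \eqref{eq:kappa}.

Suppose that a finite set $H$ generates $r(a\rho)$. By \eqref{eq:kappa}, its image $\pi(H)$ is contained in $\kappa$, and any two distinct $\kappa$-related elements are connected by an $H$-sequence in $S$. Applying $\pi$ to that sequence connects the same two elements by a $\pi(H)$-sequence in $K$. So $\kappa$ is finitely generated, which is false. Thus $r(a\rho)$ is not finitely generated, and $S$ is not right coherent.
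\end{proof}

Lemmas~\ref{lem:sufficient} and \ref{lem:necessary} give the equivalence of (i) and (iii), and Theorem~\ref{thm:main} is proved. Taking $M_v=\N$ for every $v$ gives Corollary~\ref{cor:trace}.

\section{Comments}\label{sec:comments}

If $k$ is a field and the monoid algebra $k[S]$ is a right coherent ring, then $S$ is right coherent. Indeed, let $B$ be a finitely generated subact of a finitely presented act $A$, and let $F\to B$ be a surjective morphism from a free act of finite rank. The module $k[B]$ is a finitely generated submodule of the finitely presented module $k[A]$, so it is finitely presented. The kernel of $k[F]\to k[B]$ is then generated by finitely many differences $u-v$ with $u,v\in F$, and the corresponding relations $u=v$ present $B$. The algebra of a trace monoid is the enveloping algebra of a right-angled Artin Lie algebra, and is coherent for finite chordal graphs by \cite{KMP}. With Lemma~\ref{lem:local}, this gives a second proof of the `if' half of Corollary~\ref{cor:trace}. The implication cannot be reversed, since all groups are coherent monoids while their group algebras need not be coherent. For this reason the argument yields neither the `only if' half nor Theorems~\ref{thm:main} and~\ref{thm:amalgam}.

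The noetherian hypothesis in Theorem~\ref{thm:amalgam}(i) cannot be dropped, even when $U$ is a finitely generated group. Let $F_2$ be the free group of rank two. Then $F_2\times\N$ is free over $F_2$, and is right coherent by Lemma~\ref{lem:GC}. However,
\[
(F_2\times\N)*_{F_2}(F_2\times\N)\cong F_2\times(\N*\N)
\]
is the graph product of $\Z,\N,\Z,\N$ around a square, and so is not right coherent by Theorem~\ref{thm:main}. Thus the direct product of a free group and a free monoid need not be coherent.

Finally, Lemma~\ref{lem:sufficient} allows finite vertex monoids, but Lemma~\ref{lem:necessary} fails for them. Let $S$ be the graph product of four two-element semilattices $\{1,e_v\}$ around a square. Replacing each $e_v$ by the involution $2e_v-1$ identifies $\Q[S]$ with the group algebra of a direct product of two infinite dihedral groups. That ring is noetherian, so $S$ is coherent by the first paragraph of this section. We have not determined which graph products of finite commutative monoids are coherent.

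\end{document}
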